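\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\qfor}{\quad\text{for }}

\begin{document}
\title[Escaping sets of slowly growing quasiregular maps]{Dimension and area of escaping sets for slowly growing quasiregular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler and Rempe asked whether sufficiently slow growth forces the escaping set of a quasiregular self-map of $\R^d$ of transcendental type to have Hausdorff dimension $d$, or even positive measure. We show that, for every $d\geq2$, the dimension is $d$ whenever $\log\log M(r,f)\leq(\log r)^\beta$ for some $\beta<1$ and all large $r$. The proof averages over a family of \emph{annular itineraries}. In the plane we also answer the question about measure, and find the sharp rate of growth.
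\end{abstract}
\maketitle

\section{Introduction}
Quasiregular maps $f:\R^d\to\R^d$, where $d\geq2$, are the natural counterparts of entire functions in higher dimensions; we refer to \cite{Rickman} for their theory. A non-constant quasiregular map is of \emph{transcendental type} if $|f(x)|$ does not tend to infinity with $|x|$. Its growth is measured by $M(r,f)=\max_{|x|=r}|f(x)|$, and its \emph{escaping set} is
$$I(f)=\{x: |f^n(x)|\to\infty\text{ as }n\to\infty\}.$$
This contains the \emph{fast escaping set}
$$A(f)=\{x:\text{there exists }\ell\geq0\text{ such that }|f^{n+\ell}(x)|\geq M^n(\rho,f),\text{ for }n\geq0\}.$$
Here $M^n(\cdot,f)$ is the $n$th iterate of $M(\cdot,f)$, and all sufficiently large $\rho$ give the same set \cite{BDF}.

For entire functions much is known about the size of these sets. McMullen \cite{McMullen} showed that the escaping set has Hausdorff dimension $2$ in the exponential family and positive area in the sine family. Dimension $2$ was obtained by Bergweiler and Karpi\'nska \cite{BK} for functions of regular growth, and by Cui \cite{Cui} for functions of finite order which are bounded on a curve to infinity. On the other hand, Rempe and Stallard \cite{RempeStallard} found a function of infinite order with $\dim_H I(f)=1$, and Bergweiler and Cui \cite{BC} constructed functions of small order whose escaping sets have zero area.

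Far less is known for quasiregular maps. Bergweiler, Fletcher, Langley and Meyer \cite{BFLM} proved that $I(f)$ has an unbounded component, and so $\dim_H I(f)\geq1$. Bergweiler, Drasin and Fletcher \cite{BDF} gave a condition on the minimum modulus under which $A(f)$ is a spider's web, and then $\dim_H A(f)\geq d-1$. For $d\geq3$, larger escaping sets have been found for particular maps, such as Zorich maps \cite{BKarp} and an analogue of the sine function \cite{Vogel}. The obstacle to a general result is that the dilatation of $f^n$ may grow exponentially with $n$, so the bounded distortion needed in McMullen's method is not available.

In their survey, Bergweiler and Rempe \cite[Question 10.6]{BR} ask whether there is a growth rate such that every quasiregular map of transcendental type which grows more slowly satisfies $\dim_H I(f)=d$, or even has an escaping set of positive measure. Slowly growing maps of transcendental type exist in all dimensions \cite{DS}. Our main result answers the question about dimension.

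\begin{theorem}\label{Tdim}
Suppose that $d\geq2$, that $f:\R^d\to\R^d$ is a quasiregular map of transcendental type, and that there exists $\beta\in(0,1)$ such that
\begin{equation}\label{growth1}
\log\log M(r,f)\leq(\log r)^\beta,\qfor\text{large }r.
\end{equation}
Then $\dim_H A(f)=\dim_H I(f)=d$.
\end{theorem}

No regularity of growth is assumed, and (\ref{growth1}) involves neither $d$ nor the dilatation of $f$.

In the plane, the question about measure also has a positive answer.

\begin{theorem}\label{Tarea}
Suppose that $f:\C\to\C$ is a quasiregular map of transcendental type, and that
\begin{equation}\label{growth2}
\log M(r,f)\leq\log r\cdot\exp\left(o\left(\sqrt{\log\log r}\right)\right)\quad\text{as }r\to\infty.
\end{equation}
Then $I(f)$ has positive area.
\end{theorem}

For example, it is enough that $M(r,f)\leq r^{\log\log r}$ for large $r$. Although (\ref{growth2}) is much more restrictive than (\ref{growth1}), it is sharp.

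\begin{theorem}\label{Texample}
For each $\epsilon>0$ there is a quasiregular map $f:\C\to\C$ of transcendental type such that $I(f)$ has zero area and
\begin{equation}\label{growth3}
\log M(r,f)\leq\log r\cdot\exp\left(\epsilon\sqrt{\log\log r}\right),\qfor\text{large }r.
\end{equation}
\end{theorem}

\begin{remark}\normalfont
We do not settle the question about measure when $d\geq3$. The proof of Theorem~\ref{Tarea} rests on the fact that a slowly growing planar map has few critical points. This has no direct analogue in higher dimensions, where branch points are never isolated. We also do not claim that (\ref{growth1}) is the weakest condition which gives full dimension.
\end{remark}

Our proofs use \emph{annular itineraries}, which record the annuli about the origin that an orbit visits. These were introduced by Rippon and Stallard \cite{RSann}. Sixsmith \cite{Sixsmith} had the idea of using annuli of constant modulus, $\{R^j\leq|x|<R^{j+1}\}$, to estimate dimension. He showed that, for an exponential function and a large class of itineraries, the points which share one itinerary form a set of dimension $1$.

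We use the same annuli. Under the hypothesis (\ref{growth1}) we find many itineraries, each of which is followed by all points of a set separating $0$ from $\infty$. For entire functions of small growth, separating subsets of $A(f)$ are familiar from \cite{RSfast}. One such set has dimension at least $d-1$. To gain the last dimension we choose the itinerary at random, and bound the probability that the corresponding set meets a small ball by a Dirichlet integral. The dilatation of $f^n$ enters this bound only as a factor, which is exponential in $n$, whereas the number of itineraries of length $n$ grows faster than exponentially. The averaging step is in the spirit of Eilenberg's coarea inequality and of lower bounds for conformal dimension, such as those in \cite{BT}.

The paper is organised as follows. Section~\ref{Sprelim} collects the facts about quasiregular maps that we need. In Section~\ref{Sitin} we construct the itineraries, and in Section~\ref{Sdim} we prove Theorem~\ref{Tdim}. Theorem~\ref{Tarea} is proved in Section~\ref{Sarea}, and Theorem~\ref{Texample} in Section~\ref{Sexample}. These last two sections are independent of Sections~\ref{Sitin} and~\ref{Sdim}, and each has its own notation.

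\section{Preliminary lemmas}\label{Sprelim}
We write $B(x,r)$ for an open ball and $S(x,r)$ for its boundary, and we omit $x$ when $x=0$. The area of $S(1)$ is denoted by $\omega$. We let $N(y,f,E)$ be the number of preimages of $y$ in $E$, and $l(T)=\min_{|\xi|=1}|T\xi|$ for a linear map $T$. Unless we say otherwise, $c$ and $C$ are positive constants which depend only on $d$ and the dilatation $K$, and which may change from line to line.

Parts (i)--(iii) of the first lemma can be found in \cite[Chapters I and II]{Rickman}, and part (iv) is \cite[Lemma 3.4]{Bfix}.

\begin{lemma}\label{Lfacts}
Suppose that $f:\R^d\to\R^d$ is non-constant and $K$-quasiregular, so that $|f'|^d\leq KJ_f$ and $J_f\leq K\,l(f')^d$ almost everywhere.
\begin{enumerate}[(i)]
\item The map $f$ is open, preimages of null sets are null, and $f^n$ is $K^n$-quasiregular.
\item For a Borel set $E$ and a Borel function $\varrho\geq0$,
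$$\int_E(\varrho\circ f)J_f\,dx=\int_{\R^d}\varrho(y)N(y,f,E)\,dy.$$
\item If $W$ is a bounded component of $f^{-1}(B(r))$, then there is an integer $N$ such that $N(y,f,W)\leq N$ for all $y$, with equality for almost all $y\in B(r)$.
\item If $f$ is of transcendental type, then $\log M(r,f)/\log r\to\infty$ as $r\to\infty$.
\end{enumerate}
\end{lemma}

The second lemma is the oscillation estimate which goes back to Gehring \cite{Gehring}. It is the Sobolev embedding theorem on spheres, integrated over the radius.

\begin{lemma}\label{Losc}
Suppose that $v\in W^{1,d}_{\rm loc}(\R^d)$ is continuous, $x\in\R^d$ and $0<r_1<r_2$. Then
$$\int_{r_1}^{r_2}\osc(v,S(x,r))^d\,\frac{dr}{r}\leq C\int_{B(x,r_2)}|\nabla v|^d.$$
\end{lemma}

Now let $f$ be non-constant and $K$-quasiregular. We set
$$\psi(t)=\log M(e^t,f)\quad\text{and}\quad\delta_i=\psi(i+1)-\psi(i).$$
Since $f$ is open, $\psi$ is strictly increasing.

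We use some standard non-linear potential theory; see \cite[Chapters 3, 6, 7 and 14]{HKM}. There is an equation $\operatorname{div}\cA(x,\nabla w)=0$, with
$$\cA(x,\xi)\cdot\xi\geq c|\xi|^d\quad\text{and}\quad|\cA(x,\xi)|\leq C|\xi|^{d-1},$$
for which $\log|f|$ is $\cA$-subharmonic in $\R^d$. In particular, $\log|f|$ obeys the comparison principle, and $(\log|f|-\tau)^+$ is a continuous subsolution for every $\tau\in\R$. Affine functions of solutions are solutions, and positive solutions satisfy Harnack's inequality. Non-negative subsolutions $v$ satisfy Caccioppoli's inequality $\int\eta^d|\nabla v|^d\leq C\int v^d|\nabla\eta|^d$, for test functions $\eta\geq0$. Hence
\begin{equation}\label{cacc}
\int_{B(e^t)}|\nabla(\log|f|-\tau)^+|^d\leq C(\psi(t+1)-\tau)^d,\qfor\tau<\psi(t+1).
\end{equation}

For an entire function $\psi$ is convex. We need the following substitute for this fact, which is a form of the three spheres theorem.

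\begin{lemma}\label{Lconvex}
There exists $C_0=C_0(d,K)\geq1$ such that $\delta_i\leq C_0\delta_k$, for integers $i\leq k$.
\end{lemma}

\begin{proof}
We can assume that $i<k$. Put $a=i$ and $b=k+1\geq a+2$. Let $w$ be the solution in $\Omega=\{a<\log|x|<b\}$ with boundary values $0$ on $S(e^a)$ and $1$ on $S(e^b)$, and set
$$\Phi=\int_\Omega\cA(x,\nabla w)\cdot\nabla w.$$
If $\eta\in W^{1,d}(\Omega)$ is continuous in $\overline\Omega$ and has the same boundary values as $w$, then testing the equation with $w-\eta$ gives
\begin{equation}\label{flux}
\Phi=\int_\Omega\cA(x,\nabla w)\cdot\nabla\eta.
\end{equation}
By H\"older's inequality, it follows that $\Phi$ is comparable to the conformal capacity of $\Omega$, which is $\omega(b-a)^{1-d}$.

First let $\gamma>0$ be the minimum of $w$ on $S(e^{a+1})$, and take $\eta=\min\{w/\gamma,1\}$. By the minimum principle, $\eta=1$ outside $B(e^{a+1})$, and so $\int|\nabla\eta|^d\geq\omega$. By (\ref{flux}),
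$$\Phi\geq c\gamma^{d-1}\int_\Omega|\nabla\eta|^d\geq c\gamma^{d-1}.$$
Harnack's inequality now shows that $w\leq C/(b-a)$ on $S(e^{a+1})$.

Next let $\eta$ rise from $0$ to $1$, linearly in $\log|x|$, on the ring $\Omega'=\{b-1\leq\log|x|\leq b-\frac12\}$, and be locally constant elsewhere. We apply H\"older's inequality to (\ref{flux}), and then the inequalities of Caccioppoli and Harnack to $1-w$. This gives
$$\Phi\leq C\left(\int_{\Omega'}|\nabla w|^d\right)^{(d-1)/d}\leq C\min_{S(e^{b-1})}(1-w)^{d-1}.$$
Thus $1-w\geq c/(b-a)$ on $S(e^{b-1})$.

Finally, $\log|f|\leq\psi(a)+(\psi(b)-\psi(a))w$ in $\Omega$, by the comparison principle. Taking the maximum over each of the two spheres, we obtain
$$\delta_i\leq C\,\frac{\psi(b)-\psi(a)}{b-a}\quad\text{and}\quad\delta_k\geq c\,\frac{\psi(b)-\psi(a)}{b-a}.\qedhere$$
\end{proof}

\section{A family of annular itineraries}\label{Sitin}
In this section and the next, $f$ is a $K$-quasiregular map which satisfies the hypotheses of Theorem~\ref{Tdim}. Let $q$ be a positive integer, to be fixed in Lemma~\ref{Lstep}, and put $L=4q$ and $R=e^L$. We say that $x$ has \emph{annular itinerary} $j_0j_1j_2\ldots$ if
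$$R^{j_n}\leq|f^n(x)|\leq R^{j_n+1},\qfor n\geq0.$$
It does no harm that these closed annuli share their boundaries.

For $j\geq0$ set $m_j=\max\{\delta_i:0\leq i\leq jL\}$. Then
\begin{equation}\label{psim}
\psi(jL)\leq\psi(0)+jLm_j,
\end{equation}
and so $m_j\to\infty$, by Lemma~\ref{Lfacts}(iv). We call $j$ \emph{regular} if $m_{j+1}\leq2m_j$. In that case, by Lemma~\ref{Lconvex},
\begin{equation}\label{slopes}
m_j/C_0\leq\delta_i\leq2m_j,\qfor jL\leq i\leq(j+1)L.
\end{equation}
The sequence $(m_j)$ is non-decreasing, it more than doubles at each irregular index, and $\log m_j=O(j^\beta)$ by (\ref{growth1}). Hence there are $O(x^\beta)$ irregular indices below $x$. Summing over dyadic blocks, we obtain
\begin{equation}\label{irreg}
\sum_{j\geq x,\ j\text{ irregular}}\frac1j=O(x^{\beta-1})\quad\text{as }x\to\infty.
\end{equation}

Our first lemma shows that, at a regular index, $f$ behaves like a power map with exponent $m_j$.

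\begin{lemma}\label{Lstep}
There exists $q=q(d,K)$ with the following property. Suppose that $j$ is regular, and let $W_j$ be the component of $\{\log|f|<\psi(jL+q)\}$ which contains $0$. Then
$$B(R^j)\subset W_j\subset B(R^{j+1}),\quad\text{and}\quad N(y,f,W_j)\leq Cm_j^{d-1},\qfor y\in\R^d.$$
\end{lemma}

\begin{proof}
Put $t=jL$, $\tau=\psi(t+q)$ and $v=(\log|f|-\tau)^+$. The first inclusion is clear. Suppose that $W_j\not\subset B(e^{t+3q})$. Then, for $t+2q\leq s\leq t+3q$, the sphere $S(e^s)$ meets $W_j$, where $v=0$. The maximum of $v$ on this sphere is $\psi(s)-\tau\geq qm_j/C_0$, by (\ref{slopes}). We deduce from Lemma~\ref{Losc}, (\ref{cacc}) and (\ref{slopes}) that
$$q\left(\frac{qm_j}{C_0}\right)^d\leq C\int_{B(e^{t+3q})}|\nabla v|^d\leq C(6qm_j)^d,$$
with $C$ independent of $q$. We fix $q$ so large that this is impossible. Then $W_j\subset B(e^{t+3q})\subset B(R^{j+1})$.

Now let $N$ be the integer given by Lemma~\ref{Lfacts}(iii) for $W_j$, and put $v_0=(\log|f|-\psi(t))^+$. Almost everywhere in $\{v_0>0\}$ we have $|\nabla v_0|\geq l(f')/|f|$. Hence, by Lemma~\ref{Lfacts}(ii) and (\ref{cacc}),
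$$N\omega(\tau-\psi(t))=\int_{W_j\cap\{v_0>0\}}\frac{J_f}{|f|^d}\leq K\int_{B(e^{t+3q})}|\nabla v_0|^d\leq C(8qm_j)^d.$$
Since $\tau-\psi(t)\geq qm_j/C_0$, the result follows.
\end{proof}

For a regular index $j$, let
$$\Sigma(j)=\{i\in\Z:\psi(jL)\leq iL\text{ and }(i+1)L\leq\psi(jL+q)\},$$
and let $s_j$ be the number of elements of $\Sigma(j)$. These sets are pairwise disjoint, and $s_j\geq m_j/(4C_0)-2$ by (\ref{slopes}). By (\ref{psim}) and Lemma~\ref{Lstep}, there exists $C_1\geq1$ such that, for all large regular $j$, we have $s_j\geq1$ and
\begin{equation}\label{C1}
i\leq C_1js_j,\text{ for }i\in\Sigma(j),\quad\text{and}\quad N(y,f,W_j)\leq C_1s_j^{d-1},\text{ for }y\in\R^d.
\end{equation}

We now choose an itinerary at random. Let $J$ be a large integer, and choose $j_0$ uniformly from $\{J,\ldots,2J-1\}$. If $j_n$ is regular, choose $j_{n+1}$ uniformly from $\Sigma(j_n)$. If $j_n$ is irregular, stop. We call a finite or infinite sequence \emph{admissible} if it obeys these rules.

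Let $p_n(i)$ be the probability that $j_n$ is defined and equal to $i$. If $p_n(i)>0$, then $i$ determines $j_0,\ldots,j_{n-1}$, because the sets $\Sigma(j)$ are disjoint. So, by (\ref{C1}),
\begin{equation}\label{pn}
p_n(i)=\frac{1}{Js_{j_0}\cdots s_{j_{n-1}}}\leq\frac{2C_1^n}{i}.
\end{equation}
Define $J_n$ by $R^{J_n}=M^n(R^J,f)$. By induction, $j_n\geq J_n$. By Lemma~\ref{Lfacts}(iv), if $J$ is large, then $J_n\geq(2C_1)^{n/(1-\beta)}J$ for all $n$, and $J_{n+1}/J_n\to\infty$. It follows from (\ref{pn}) that
\begin{equation}\label{pstar}
p_n^*:=\max_ip_n(i)\quad\text{satisfies}\quad(p_n^*)^{1/n}\to0\text{ as }n\to\infty.
\end{equation}
Moreover, by (\ref{irreg}) and (\ref{pn}), the probability that the process ever stops is
$$O\left(\sum_{n\geq0}C_1^nJ_n^{\beta-1}\right)=O(J^{\beta-1})\quad\text{as }J\to\infty.$$
We fix $J$ so large that this probability is at most $1/2$.

It remains to attach a set to each infinite admissible sequence. Along an admissible sequence we have
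\begin{equation}\label{forward}
f(B(R^{j_n}))\subset B(R^{j_{n+1}}),
\end{equation}
and so $|f^n(0)|<R^{j_n}$. Whenever $|f^n(0)|<R^i$, we let $V_n(i)$ be the component of $\{|f^n|<R^i\}$ which contains $0$.

\begin{lemma}\label{Lnested}
Suppose that $n\geq1$ and that $j_0\ldots j_n$ is admissible. Then
\begin{equation}\label{nested}
V_{n-1}(j_{n-1})\subset V_n(j_n)\subset V_n(j_n+1)\subset V_{n-1}(j_{n-1}+1),
\end{equation}
and
\begin{equation}\label{mult}
N(y,f^n,V_n(j_n+1))\leq C_1^n\,p_n(j_n)^{1-d},\qfor y\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
The first inclusion follows from (\ref{forward}), and the second is trivial. The set $f^{n-1}(V_n(j_n+1))$ is connected, and it contains the point $f^{n-1}(0)$ of $W_{j_{n-1}}$. On this set $\log|f|<(j_n+1)L\leq\psi(j_{n-1}L+q)$. It therefore lies in $W_{j_{n-1}}\subset B(R^{j_{n-1}+1})$, which gives the third inclusion.

By induction, $f^k(V_n(j_n+1))\subset W_{j_k}$, for $0\leq k<n$. Thus (\ref{mult}) follows from (\ref{C1}) and the equality in (\ref{pn}).
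\end{proof}

For an infinite admissible sequence $\underline j=j_0j_1\ldots$, let $X(\underline j)$ be the boundary of the increasing union $\bigcup_nV_n(j_n)$.

\begin{lemma}\label{LX}
The set $X(\underline j)$ meets every ray from the origin, and
\begin{equation}\label{shell}
X(\underline j)\subset\overline{V_n(j_n+1)}\setminus V_n(j_n),\qfor n\geq0.
\end{equation}
Each of its points has annular itinerary $\underline j$ and lies in $A(f)$.
\end{lemma}

\begin{proof}
By (\ref{nested}), the union is an open set which contains $0$ and lies in every $V_n(j_n+1)$. In particular it is bounded. This proves the first two claims.

Let $x\in X(\underline j)$. By (\ref{shell}), $|f^n(x)|\leq R^{j_n+1}$. Any ball about $x$ meets $V_k(j_k)$ for all large $k$. Since $x\notin V_k(j_k)$, the ball then contains a point $x'\in\partial V_k(j_k)$. We have $|f^k(x')|=R^{j_k}$, and so (\ref{forward}) gives $|f^n(x')|\geq R^{j_n}$, for $n\leq k$. By continuity, $|f^n(x)|\geq R^{j_n}\geq M^n(R^J,f)$, for $n\geq0$.
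\end{proof}

\section{A lower bound on the Hausdorff dimension}\label{Sdim}
For an open ball $B$ and $n\geq1$, let $\mathcal E_n(B)$ be the event that $j_n$ is defined and that $B$ meets $\overline{V_n(j_n+1)}\setminus V_n(j_n)$. The following estimate takes the place of bounded distortion.

\begin{lemma}\label{Lhit}
For each $n\geq1$ there is a continuous function $h_n\in W^{1,d}_{\rm loc}(\R^d)$ such that
\begin{equation}\label{energy}
\int_{\R^d}|\nabla h_n|^d\leq C(KC_1)^n,
\end{equation}
and such that, whenever $|x|>2r>0$,
\begin{equation}\label{hit}
\mathbb P\big(\mathcal E_n(B(x,r))\big)\leq2p_n^*+C\left(\int_{B(x,2r)}|\nabla h_n|^d\right)^{1/d}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $i$ ranges over the finitely many indices with $p_n(i)>0$. Put
$$\phi_i=\frac1L\log^+\frac{|f^n|}{R^i}\ \text{ in }V_n(i+1),\quad\text{and}\quad\phi_i=1\ \text{ elsewhere}.$$
Since $|f^n|=R^{i+1}$ on $\partial V_n(i+1)$, the function $\phi_i$ is continuous and lies in $W^{1,d}_{\rm loc}(\R^d)$. It takes values in $[0,1]$, and its gradient vanishes almost everywhere outside
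$$G_i=V_n(i+1)\cap\{R^i<|f^n|<R^{i+1}\}.$$
By Lemma~\ref{Lfacts} and (\ref{mult}),
$$\int_{\R^d}|\nabla\phi_i|^d\leq\frac{K^n}{L^d}\int_{G_i}\frac{J_{f^n}}{|f^n|^d}\leq\omega L^{1-d}(KC_1)^np_n(i)^{1-d}.$$
Set $h_n=\sum_ip_n(i)\phi_i$. The sets $G_i$ are disjoint and $\sum_ip_n(i)\leq1$, so (\ref{energy}) holds.

To prove (\ref{hit}) we can assume that the event has positive probability. Let $a\leq b$ be the least and greatest values of $j_n$ for which it occurs, and put $P=\sum_{a<i<b}p_n(i)$. The probability is at most $2p_n^*+P$, and we can assume that $a<b$.

Let $r<r'<2r$. The connected set $V_n(a+1)$ meets $B(x,r)$ and contains $0$, so it contains a point $y\in S(x,r')$. We have $\phi_i(y)=0$ for $i>a$. Next, $S(x,r')$ contains a point $y'\notin V_n(b)$. For otherwise the maximum principle would give $B(x,r')\subset V_n(b)$, contrary to the choice of $b$. We have $\phi_i(y')=1$ for $i<b$. Hence
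$$\osc(h_n,S(x,r'))\geq h_n(y')-h_n(y)\geq\sum_{i<b}p_n(i)-\sum_{i\leq a}p_n(i)=P.$$
By Lemma~\ref{Losc}, $P^d\leq C\int_{B(x,2r)}|\nabla h_n|^d$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tdim}]
Suppose, for a contradiction, that $\dim_HA(f)<\sigma<d$. Let $k_0$ be a large integer. Then $A(f)\setminus B(R^J)$ has a cover $\mathcal Q$ by dyadic cubes which meet it, and whose side lengths $\ell(Q)$ satisfy
$$\ell(Q)\leq2^{-k_0}\quad\text{and}\quad\sum_{Q\in\mathcal Q}\ell(Q)^\sigma\leq1.$$
Let $\mathcal Q_k$ consist of the cubes in $\mathcal Q$ of side $2^{-k}$. There are at most $2^{k\sigma}$ of these. For $Q\in\mathcal Q_k$, let $B_Q\supset Q$ be the concentric open ball of radius $d2^{-k}$. Since $k_0$ is large, (\ref{hit}) applies to $B_Q$. For each $k$, the doubles of these balls have overlap bounded in terms of $d$.

Let $n(k)$ be the least $n\geq1$ such that $p_n^*\leq2^{-k}$. By (\ref{pstar}), $n(k)=o(k)$ as $k\to\infty$. By Lemma~\ref{Lhit} and H\"older's inequality,
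\begin{equation}\label{upper}
\sum_{Q\in\mathcal Q_k}\mathbb P\big(\mathcal E_{n(k)}(B_Q)\big)\leq2^{k\sigma-k+1}+C\,2^{k\sigma(d-1)/d}(KC_1)^{n(k)/d}.
\end{equation}

With probability at least $1/2$ the random sequence $\underline j$ is infinite. In that case, by Lemma~\ref{LX}, the set $X(\underline j)$ is covered by $\mathcal Q$ and projects radially onto $S(1)$. This projection is $1$-Lipschitz outside $B(1)$. So the sum of $\ell(Q)^{d-1}$ over the cubes which meet $X(\underline j)$ is at least $c$. If $Q\in\mathcal Q_k$ is such a cube, then $\mathcal E_{n(k)}(B_Q)$ occurs, by (\ref{shell}). Taking expectations and using (\ref{upper}), we obtain
\begin{align*}
\frac c2&\leq\sum_{k\geq k_0}2^{-k(d-1)}\sum_{Q\in\mathcal Q_k}\mathbb P\big(\mathcal E_{n(k)}(B_Q)\big)\\
&\leq\sum_{k\geq k_0}\left(2^{1-k(d-\sigma)}+C\,2^{-k(d-\sigma)(d-1)/d}(KC_1)^{n(k)/d}\right).
\end{align*}
The terms of the last series do not depend on the cover, and the series converges because $n(k)=o(k)$. This is a contradiction when $k_0$ is large. Hence $\dim_HA(f)=d$, and so $\dim_HI(f)=d$.
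\end{proof}

\section{A lower bound on the area}\label{Sarea}
In this section we prove Theorem~\ref{Tarea}. We use the annuli $A_j=\{z:e^j\leq|z|<e^{j+1}\}$, for $j\in\Z$, and we write $\dens(E,V)=\area(E\cap V)/\area(V)$.

The first lemma consists of the standard growth estimate for quasiconformal maps, and Astala's area distortion theorem combined with quasisymmetry; see \cite[Chapters 3 and 13]{AIM}.

\begin{lemma}\label{Lqc}
Suppose that $\varphi:\C\to\C$ is $K$-quasiconformal and $\varphi(0)=0$. Then
\begin{equation}\label{holder}
\frac{1}{2K}\log|z|\leq\log|\varphi(z)|\leq2K\log|z|,\qfor\text{large }|z|.
\end{equation}
If $\dens(E,B(r))\leq\epsilon$ for all $r>0$, then $\dens(\varphi^{-1}(E),B(r))\leq C\epsilon^{1/K}$ for all $r>0$.
\end{lemma}

Let $f$ be as in Theorem~\ref{Tarea}. By Sto\"ilow's theorem \cite[Chapter 5]{AIM}, $f=g\circ\varphi$, where $\varphi$ is as in Lemma~\ref{Lqc} and $g$ is a transcendental entire function. The map $F=\varphi\circ g$ satisfies $I(F)=\varphi(I(f))$. So it is enough to show that $I(F)$ has positive area.

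In this section $\psi(t)=\log M(e^t,g)$, and $n(t)$ is the number of zeros of $gg'$ in $\{|z|\leq e^t\}$, counted with multiplicity. By (\ref{holder}), $g$ also satisfies (\ref{growth2}). In particular $g$ and $g'$ have order zero, and $n(t)\to\infty$. By Jensen's formula and Cauchy's estimate,
\begin{equation}\label{jensen}
\frac t2\,n\left(\frac t2\right)\leq\log M(e^t,gg')+O(1)\leq3\psi(t+1),\qfor\text{large }t.
\end{equation}
Hence
\begin{equation}\label{nsmall}
\log n(t)=o\left(\sqrt{\log t}\right)\quad\text{as }t\to\infty.
\end{equation}
We set $\mu_j=n(j/2)$ and $k_j=1+n(j+2)-n(j-1)$.

\begin{lemma}\label{Lcartan}
Suppose that $j$ is large, $s\geq\sqrt j$, and $G$ is either $g$ or $g'$. Then
\begin{equation}\label{cartan}
\dens\big(\{|G|<e^{-s}M(e^j,G)\},A_j\big)\leq e^{-s/k_j}.
\end{equation}
Moreover,
\begin{equation}\label{psibounds}
\psi(j+1)\leq\psi(j)+\sqrt j\quad\text{and}\quad\frac{j\mu_j}{12}\leq\psi(j)\leq2j\,n(j+2).
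\end{equation}
\end{lemma}

\begin{proof}
Write $G(z)=\alpha z^l\prod(1-z/a)$, and let $z\in\overline{A_j}$. By (\ref{nsmall}), $n(t)\leq t^{1/4}$ for large $t$. So the zeros with $|a|>e^{j+2}$ contribute $O(j^{1/4})$ to $\log|G(z)|$. Each zero with $|a|\leq e^{j-1}$ contributes $j-\log|a|+O(1)$. Let $P$ be the monic polynomial whose zeros are the points $e^{-j}a$, where $e^{j-1}<|a|\leq e^{j+2}$. Then $\deg P<k_j=O(j^{1/4})$, and
$$\log|G(z)|=c_j+\log|P(e^{-j}z)|+O(j^{1/4}),$$
where $c_j$ does not depend on $z$, and $c_j\leq(j+O(1))\,n(j+2)$.

The maximum of $|P|$ on the unit circle is at least $1$, and its maximum on $\overline{A_0}$ is at most $(e+e^2)^{\deg P}$. It follows that $\log M(e^j,G)$ and $\log M(e^{j+1},G)$ both equal $c_j+O(j^{1/4})$. Together with (\ref{jensen}), this gives (\ref{psibounds}).

It also follows that $|P(e^{-j}z)|\leq e^{-s/2}$ at each point of $A_j$ in the set in (\ref{cartan}). This is impossible if $P\equiv1$. Otherwise, P\'olya's inequality \cite[Chapter 5]{Ransford} states that $\area\{|P|\leq\eta\}\leq\pi\eta^{2/\deg P}$, for $\eta>0$, and (\ref{cartan}) follows.
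\end{proof}

We call an integer $i$ a \emph{successor} of $j$ if $\psi(j)/(5K)\leq i\leq5K\psi(j)$. We shall show that the points of $A_j$ which do not escape have density at most $e^{-H_j}$, where
$$H_j=j\,\mu_j^{1/\theta}\exp\left(-\frac{\log j}{\log\mu_j}\right)\quad\text{and}\quad\theta=\frac{1}{10^4K^2}.$$
The point of this definition is that $H_j$ grows, from one annulus to the next, by more than is lost to the dilatation and to the nearby critical points.

\begin{lemma}\label{LH}
Suppose that $j$ is large and that $i$ is a successor of $j$. Then $i\geq4j$,
$$\sqrt j\leq H_j\leq j/k_j\quad\text{and}\quad H_i\geq12Kk_jH_j.$$
\end{lemma}

\begin{proof}
Since $\mu_j\to\infty$, we have $H_j\geq\sqrt j$. By (\ref{nsmall}), $\log k_j+\theta^{-1}\log\mu_j=o(\sqrt{\log j})$, whereas $\log j/\log\mu_j\geq\sqrt{\log j}$. Hence $H_j\leq j/k_j$.

By (\ref{psibounds}), $i/j\geq\mu_j/(60K)\geq4$. Thus $\mu_i\geq n(j+2)$. Using (\ref{psibounds}) again, we deduce that $i/j\leq10K\mu_i\leq\mu_i^2$, and so
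$$\frac{\log i}{\log\mu_i}-\frac{\log j}{\log\mu_j}\leq\frac{\log(i/j)}{\log\mu_i}\leq2.$$
Put $y=\mu_i/\mu_j\geq1$. Since $\theta\mu_j\geq1$, Bernoulli's inequality gives
$$k_j\leq1+\mu_i-\mu_j\leq\mu_j(\theta+y-1)\leq\theta\mu_jy^{1/\theta}.$$
Therefore
$$\frac{H_i}{H_j}\geq\frac{\mu_j}{60K}\,y^{1/\theta}e^{-2}\geq\frac{k_j}{60e^2K\theta}\geq12Kk_j.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tarea}]
Let $J$ be large. For $j\geq J$ put $s_j=2k_jH_j$, so that $2\sqrt j\leq s_j\leq2j$. Let $P_j$ be the set of $z\in A_j$ such that
$$|g(z)|<e^{-s_j}M(e^j,g)\quad\text{or}\quad|g'(z)|<e^{-s_j}M(e^j,g').$$
By (\ref{cartan}), $\dens(P_j,A_j)\leq2e^{-2H_j}$. If $z\in A_j\setminus P_j$, then $\psi(j)/2\leq\log|g(z)|\leq2\psi(j)$. So, by (\ref{holder}), $F(z)\in A_i$ for some successor $i$ of $j$.

Let $E_n$ be the set of points $z$ such that $F^k(z)\in\bigcup_{j\geq J}P_j$ for some $0\leq k<n$. We claim that
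\begin{equation}\label{claim}
\dens(E_n,A_j)\leq e^{-H_j},\qfor j\geq J,\ n\geq0.
\end{equation}
The set $E_0$ is empty. Suppose that (\ref{claim}) holds for some $n$. Fix $j\geq J$, and write $s=s_j$ and $M=M(e^j,g)$. Let $E$ be the part of $E_n$ which lies in the annuli $A_i$, where $i$ is a successor of $j$. Then
$$E_{n+1}\cap A_j\subset P_j\cup Y,\quad\text{where }Y=(A_j\setminus P_j)\cap F^{-1}(E).$$

By Lemma~\ref{LH}, the density of $E$ is at most $e^{-6Ks}$ in every annulus $A_i$, and so at most $e^{2-6Ks}$ in every disc $B(r)$. By (\ref{psibounds}), $g(Y)\subset\varphi^{-1}(E)\cap B(e^sM)$. Hence, by Lemma~\ref{Lqc},
$$\area g(Y)\leq Ce^{-4s}M^2.$$
On $Y$ we have $|g'|\geq e^{-s}M(e^j,g')\geq\frac12e^{-s-j}M$. Also, each $w\in g(Y)$ satisfies $|g(0)|+1\leq|w|\leq M(e^{j+1},g)$. So Jensen's formula for $g-w$ shows that $w$ has at most $\psi(j+2)+\log2\leq j^2$ preimages in $Y$. Changing variables, we obtain
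$$\area Y\leq\frac{4e^{2s+2j}}{M^2}\,j^2\area g(Y)\leq Cj^2e^{2j-2s}.$$
Since $s\geq2H_j\geq2\sqrt j$ and $J$ is large,
$$\dens(E_{n+1},A_j)\leq2e^{-2H_j}+Cj^2e^{-4H_j}\leq e^{-H_j}.$$
This proves (\ref{claim}).

The sets $E_n$ increase with $n$, so $A_J\setminus\bigcup_nE_n$ has positive area. If $z$ lies in this set, then $F^n(z)\in A_{j_n}$, where $j_{n+1}\geq4j_n$ for $n\geq0$. Hence $z\in I(F)$.
\end{proof}

\section{An escaping set of zero area}\label{Sexample}
In this section we prove Theorem~\ref{Texample}. The map is built in stages. Each stage first gathers a fixed proportion of the surviving area into finitely many very small discs. These discs are then taken one at a time. Each is shrunk by a chain of critical points of high order, until it is small enough to be sent into an invariant disc about the origin.

We begin with two model maps. Fix a smooth function $b:\C\to\C$ which vanishes only at $1$, and which satisfies
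$$b(z)=1\text{ for }|z|\leq e^{-1},\quad b(z)=z\text{ for }|z|\geq e,\quad b(z)=z-1\text{ for }|z-1|\leq\tfrac12.$$
Such a function exists, since $b(z)/(z-1)$ is prescribed on three disjoint closed sets, on each of which it has a holomorphic logarithm. Let $0<\delta\leq1/10$ be small, with $2\delta<\epsilon^2$, and set $Q=8/\delta$. For $p\neq0$ and $h\geq0$, we write
$$D(p,h)=\{pe^\zeta:|\zeta|\leq e^{-h}\}.$$

\begin{lemma}\label{Lmodel}
There is an absolute constant $K_0$ such that, if $\delta$ is sufficiently small, then the following holds. Suppose that $m\geq2/\delta$ is an integer, and put $k=\lfloor\delta m\rfloor$. Then there are $K_0$-quasiregular maps $G,\tilde G:\C\to\C$, both equal to $z^m$ for $|z|\leq e^{-1}$ and to $z^{m+k}$ for $|z|\geq e$, such that $G(1)=0$, $e^{-m}\leq|\tilde G(1)|\leq1$, and
$$G(D(1,Qh))\subset\{|w|\leq e^{-2mh}\}\quad\text{and}\quad\tilde G(D(1,Qh))\subset D(\tilde G(1),2mh),\qfor h\geq1.$$
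\end{lemma}

\begin{proof}
Put $G(z)=z^mb(z)^k$. This map is holomorphic outside a fixed compact set on which $zb(z)\neq0$. On that set its complex dilatation is
$$\frac{k\,\bar\partial b/b}{m/z+k\,\partial b/b},$$
which has modulus at most $1/3$ when $\delta$ is small. Since $m/k\leq2/\delta$, we have $\frac12\leq|z|^{m/k}\leq2$ for $|z-1|\leq\delta/8$. Hence
$$(|z-1|/2)^k\leq|G(z)|\leq(2|z-1|)^k,\qfor|z-1|\leq\delta/8.$$

Put $v=(\delta/16)^k$. Fix a quasiconformal map $\chi$ which is the identity for $|w|\geq1$, and which satisfies $\chi(w)=w+\frac12$ for $|w|\leq\frac14$. Let $\tilde G=v\chi(G/v)$ in the disc $\{|z-1|\leq\delta/8\}$, and $\tilde G=G$ elsewhere. These definitions agree on the boundary circle, where $|G|\geq v$. We have $\tilde G(1)=v/2$, and $v/2\geq e^{-m}$ because $\delta\log(32/\delta)\leq1$.

If $z\in D(1,Qh)$, then $|z-1|\leq2e^{-Qh}$, and so
$$|G(z)|\leq\frac{4|G(z)|}{v}\leq\left(\frac{256}{\delta}e^{-Qh}\right)^k\leq e^{-kQh/2}\leq e^{-2mh}.$$
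Thus $\tilde G(z)/\tilde G(1)=1+2G(z)/v$, and $|\log(1+2G(z)/v)|\leq4|G(z)|/v\leq e^{-2mh}$.
\end{proof}

The \emph{stretch} at a point $p\neq0$ is the map $pe^\zeta\mapsto pe^{\zeta|\zeta|^{Q-1}}$ on $D(p,0)$, extended by the identity. It is $Q$-quasiconformal, and it maps $D(p,h)$ onto $D(p,Qh)$.

Next we describe the general form of $f$. Take an integer $m_0\geq2/\delta$, put $T_0=1$, and let $f(z)=z^{m_0}$ for $|z|\leq e^{T_0}$. In particular, the unit disc is forward invariant. Suppose that $f$ has been defined for $|z|\leq e^{T_n}$, and that $f(z)=c_nz^{m_n}$ on the boundary circle. Put
$$T_{n+1}=\log|c_n|+m_nT_n\quad\text{and}\quad Z_n=\{z:T_n\leq\log|z|\leq T_{n+1}\}.$$
On $Z_n$ we let $f=\Gamma\circ\phi$. Here $\phi$ is a $Q$-quasiconformal homeomorphism of $Z_n$ which is the identity near $\partial Z_n$ and changes $\log|z|$ by at most $2$. The map $\Gamma(z)$ is one of
\begin{equation}\label{choices}
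c_nz^{m_n},\qquad c_np^{m_n}G(z/p),\qquad c_np^{m_n}\tilde G(z/p),
\end{equation}
where $G$ and $\tilde G$ are given by Lemma~\ref{Lmodel} with $m=m_n$, and $T_n+3\leq\log|p|\leq T_{n+1}-3$. On the outer circle of $Z_n$ we then have $f(z)=c_{n+1}z^{m_{n+1}}$, with $m_n\leq m_{n+1}\leq(1+\delta)m_n$.

Let $\Psi$ be the convex piecewise linear function with $\Psi(0)=0$ and initial slope $m_0$, whose slope changes from $m_n$ to $m_{n+1}$ at each of the points $\log|p|$ used in (\ref{choices}). Then $T_{n+1}=\Psi(T_n)$. Also $\log|\Gamma(z)|=\Psi(\log|z|)$ on $Z_n$, except possibly where $|\log|z/p||<1$.

\begin{lemma}\label{Lgrowth}
However these choices are made, they define a $K_0Q$-quasiregular map $f:\C\to\C$ which satisfies (\ref{growth3}).
\end{lemma}

\begin{proof}
We have $T_{n+2}-T_{n+1}\geq m_n(T_{n+1}-T_n)$. So $T_n\to\infty$, and $f$ is defined and $K_0Q$-quasiregular in the whole plane. Moreover, since $\log m_l$ increases by at most $\delta$ at each step,
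$$\log T_n\geq\sum_{l=0}^{n-2}\log m_l\geq\frac{(\log m_{n-2}-\log m_0)^2}{2\delta},\qfor n\geq2.$$
Hence $\log m_{n+2}\leq\sqrt{2\delta\log T_n}+O(1)$.

Suppose that $T_n\leq t\leq T_{n+1}$. The points $\log|p|$ are at least $6$ apart, so some $t'\in[t,t+6]$ is at distance at least $3$ from all of them. Then
$$\log M(e^t,f)\leq\log M(e^{t'},f)\leq\Psi(t+8)\leq m_{n+2}(t+8).$$
Since $2\delta<\epsilon^2$, this gives (\ref{growth3}).
\end{proof}

The next lemma describes one stage of the construction.

\begin{lemma}\label{Lstage}
Suppose that $f$ has been defined for $|z|\leq e^{T_n}$, and that $\nu$ is a finite absolutely continuous measure on $Z_n$. Then there exist $n'>n$ and a choice of $f$ on $Z_n,\ldots,Z_{n'-1}$ with the following properties. The map $f$ has a zero in one of these annuli. The points whose orbits enter the unit disc without leaving $B(e^{T_{n'}})$ form a set of $\nu$-measure at least $\nu(Z_n)/100$.
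\end{lemma}

\begin{proof}
First we gather the mass. Let $N$ be large, put $P(z)=c_nz^{m_n}$, and take $\Gamma=P$ on $Z_n,\ldots,Z_{n+N-1}$. Then $P:Z_{n+l}\to Z_{n+l+1}$ is a covering map, for $0\leq l<N$. We \emph{mark} the points $e^{2\pi j}$, where $j\in\Z$ and $T_{n+N}+3\leq2\pi j\leq T_{n+N+1}-3$. Let $\phi_N$ be the composition of the stretches at the marked points; these have disjoint supports.

For $0\leq l<N$, let $\phi_l$ be the lift of $\phi_N$ under $P^{N-l}$ which is the identity outside the preimages of these supports. We take $\phi=\phi_l$ on $Z_{n+l}$. Since $P\circ\phi_l=\phi_{l+1}\circ P$, we have
$$f^N=\phi_N^N\circ P^N\quad\text{on }Z_n.$$

In the coordinate $\zeta=\log z$, the map $P$ induces $\zeta\mapsto m_n\zeta+\log c_n$ on the torus $\C/2\pi\Z[i]$. By the Riemann--Lebesgue lemma, the images of $\nu$ under the iterates of this map become uniformly distributed. A disc of radius $e^{-1}$ occupies a proportion $1/(4\pi e^2)>1/100$ of the torus. Also, the $\nu$-measure of the points which $P^N$ sends to within logarithmic distance $4$ of $\partial Z_{n+N}$ tends to zero as $N\to\infty$. So, for large $N$, the map $f^N$ sends a set of $\nu$-measure at least $\nu(Z_n)/100$ into the union of the discs $D(p,Q^N)$ about the marked points. We fix such an $N$, so large that $Q^N\geq\log m_n$ and at least one point is marked.

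Now we remove these discs. At the start of step $l\geq n+N$ we have finitely many marked points in $Z_l$, and the following conditions hold.
\begin{enumerate}[(a)]
\item The logarithms of their moduli are at least $3$ from each other, and from $T_l$ and $T_{l+1}$.
\item Each marked point $p$ carries a disc $D(p,h_p)$, with $h_p\geq\log m_l\geq1$.
\end{enumerate}
One marked point $p$ is designated \emph{active}, and we put $t=\log|p|$. On $Z_l$, let $\phi$ be the composition of the stretches at all the marked points. Let $\Gamma$ be the third map in (\ref{choices}) if $h_p<t$, and the second if $h_p\geq t$. Note that $\log|c_lp^{m_l}|=\Psi(t)\leq m_lt$.

If $p'\neq p$ is marked, then $\Gamma$ is a monomial of degree at most $m_{l+1}$ on $D(p',0)$. Since $\log m_{l+1}\leq2h_{p'}$ and $Q\geq4$,
$$f(D(p',h_{p'}))\subset D(f(p'),Qh_{p'}-\log m_{l+1})\subset D(f(p'),2h_{p'}).$$
We mark $f(p')$, and give it this last disc.

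If $h_p<t$, then Lemma~\ref{Lmodel} gives
$$f(D(p,h_p))\subset D(f(p),2m_lh_p)\quad\text{and}\quad\Psi(t)-m_l\leq\log|f(p)|\leq\Psi(t).$$
We mark $f(p)$, give it this disc, and make it the active point. If $h_p\geq t$, then $f(p)=0$, and $\log|f|\leq m_lt-2m_lh_p<0$ on $D(p,h_p)$. So this disc is mapped into the unit disc. We discard it, and make one of the remaining marked points active.

Condition (b) holds at the next step. So does (a), because $\Psi$ multiplies distances in $[T_l,T_{l+1}]$ by at least $m_l$, and $3m_l-m_l\geq3$. For the active point, the ratio $h_p/t$ at least doubles at each step until the disc is discarded. Hence all the discs are discarded after finitely many steps. If the last is discarded at step $l$, we take $n'=l+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Texample}]
Let $\lambda$ denote spherical area. Suppose that $f$ has been defined for $|z|\leq e^{T_n}$. Let $Y_n$ be the set of points of $B(e^{T_n})$ whose orbits leave this disc; this set does not depend on later choices. By the maximum principle, the first point of such an orbit outside the disc lies in $Z_n$. Let $\nu$ be the image of $\lambda|_{Y_n}$ under this first exit map. By Lemma~\ref{Lfacts}(i), $\nu$ is absolutely continuous.

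We extend $f$ by Lemma~\ref{Lstage}. Since the unit disc is forward invariant,
$$\lambda(Y_{n'})\leq\frac{99}{100}\lambda(Y_n)+\lambda(\{|z|\geq e^{T_n}\}).$$
Starting with $n=0$ and repeating this step, we obtain a map $f:\C\to\C$ and a sequence $n_k\to\infty$ such that $\lambda(Y_{n_k})\to0$. Since $I(f)\cap B(e^{T_{n_k}})\subset Y_{n_k}$, the set $I(f)$ has zero area.

By Lemma~\ref{Lgrowth}, $f$ is quasiregular and satisfies (\ref{growth3}). Each stage contributes a zero, so $f$ is of transcendental type.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.
\bibitem{Bfix} W. Bergweiler, Fixed points of composite entire and quasiregular maps, \emph{Ann. Acad. Sci. Fenn. Math.} 31 (2006), 523--540.
\bibitem{BKarp} W. Bergweiler, Karpi\'nska's paradox in dimension 3, \emph{Duke Math. J.} 154 (2010), 599--630.
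\bibitem{BC} W. Bergweiler and W. Cui, Entire functions of small order with escaping sets of measure zero, arXiv:2612.04909.
\bibitem{BDF} W. Bergweiler, D. Drasin and A. Fletcher, The fast escaping set for quasiregular mappings, \emph{Anal. Math. Phys.} 4 (2014), 83--98.
\bibitem{BFLM} W. Bergweiler, A. Fletcher, J. Langley and J. Meyer, The escaping set of a quasiregular mapping, \emph{Proc. Amer. Math. Soc.} 137 (2009), 641--651.
\bibitem{BK} W. Bergweiler and B. Karpi\'nska, On the Hausdorff dimension of the Julia set of a regularly growing entire function, \emph{Math. Proc. Cambridge Philos. Soc.} 148 (2010), 531--551.
\bibitem{BR} W. Bergweiler and L. Rempe, The escaping set in transcendental dynamics, arXiv:2507.11370.
\bibitem{BT} C. J. Bishop and J. T. Tyson, Locally minimal sets for conformal dimension, \emph{Ann. Acad. Sci. Fenn. Math.} 26 (2001), 361--373.
\bibitem{Cui} W. Cui, Hausdorff dimension of escaping sets of entire functions bounded on a curve tending to infinity, arXiv:2612.39482.
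\bibitem{DS} D. Drasin and S. Sastry, Periodic quasiregular mappings of finite order, \emph{Rev. Mat. Iberoamericana} 19 (2003), 755--766.
\bibitem{Gehring} F. W. Gehring, Rings and quasiconformal mappings in space, \emph{Trans. Amer. Math. Soc.} 103 (1962), 353--393.
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.
\bibitem{McMullen} C. McMullen, Area and Hausdorff dimension of Julia sets of entire functions, \emph{Trans. Amer. Math. Soc.} 300 (1987), 329--342.
\bibitem{Ransford} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.
\bibitem{RempeStallard} L. Rempe and G. M. Stallard, Hausdorff dimensions of escaping sets of transcendental entire functions, \emph{Proc. Amer. Math. Soc.} 138 (2010), 1657--1665.
\bibitem{Rickman} S. Rickman, \emph{Quasiregular mappings}, Springer, 1993.
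\bibitem{RSfast} P. J. Rippon and G. M. Stallard, Fast escaping points of entire functions, \emph{Proc. London Math. Soc.} 105 (2012), 787--820.
\bibitem{RSann} P. J. Rippon and G. M. Stallard, Annular itineraries for entire functions, \emph{Trans. Amer. Math. Soc.} 367 (2015), 377--399.
\bibitem{Sixsmith} D. J. Sixsmith, Dimensions of slowly escaping sets and annular itineraries for exponential functions, arXiv:1407.4638.
\bibitem{Vogel} S. Vogel, On the measure of the escaping set of a quasiregular analogue of sine, arXiv preprint.
\end{thebibliography}
\end{document}
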